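# Horn's problem for bounded self-adjoint operators, and the spectral problem for all star-shaped graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which spectra, with multiplicities, can occur for bounded self-adjoint operators with $A_1+\dots+A_n=0$. They are exactly the limits of the eigenvalue lists allowed by Horn's inequalities. No compactness or trace is assumed. We also solve the existence part of the spectral and strict spectral problems of Kruglyak, Popovych and Samoilenko for every star-shaped graph. The unsolvable parameters form the open cones spanned by tilting modules. We determine when the associated C\*-algebra is finite-dimensional, and list its irreducible representations in that case.

## 1. Introduction

### Known results

Horn's problem asks for the possible eigenvalues of Hermitian matrices with sum zero. It was solved by Klyachko [Kl] and Knutson–Tao [KT]: the conditions are the trace identity and Horn's inequalities (see [Fu]). Bercovici, Li and Timotin [BLT] solved it for compact operators. Finite von Neumann factors are treated in [BL, BCDLT]. These extensions rely on compactness or on a trace. For general operators, finite-dimensional compressions create eigenvalues in the gaps of the spectrum, and $C^*(A_1,\dots,A_n)$ may have no trace.

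The *spectral problem* of [KPS] is the version without multiplicities. Given finite sets $M_i\subset\mathbb R$ and $\gamma\in\mathbb R$, it asks for self-adjoint operators on a Hilbert space of any dimension with
$$\sigma(A_i)\subseteq M_i,\qquad A_1+\dots+A_n=\gamma I. \tag{1}$$
The *strict* problem requires $\sigma(A_i)=M_i$. The cardinalities $|M_i|$ define a star-shaped graph. The problem was solved for sums of projections in [KRS], for Dynkin graphs in [KPS], and for extended Dynkin graphs in [Po]. In the last two cases all irreducible solutions are finite-dimensional [OS]. This fails for every other star [AOS], and to our knowledge no general solution was known for any of them.

### New results

Solutions are taken on nonzero separable Hilbert spaces. For a bounded self-adjoint $A$ put
$$m_A(\lambda)=\inf_{\delta>0}\operatorname{rank}1_{(\lambda-\delta,\lambda+\delta)}(A)\in\{0,1,\dots,\infty\}.$$
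This function records the essential spectrum and the multiplicities of isolated eigenvalues. By the Weyl–von Neumann theorem it classifies $A$ up to approximate unitary equivalence.

**Theorem A.** *For functions $m_1,\dots,m_n:\mathbb R\to\{0,1,\dots,\infty\}$ the following are equivalent.*

1. *There are bounded self-adjoint operators with $\sum A_i=0$ and $m_{A_i}=m_i$.*
2. *There is a bounded sequence of tuples of Hermitian matrices with $\sum_iB_i^{(k)}=0$ and the following property. For all $i,\lambda$ and all sufficiently small $\delta>0$, the number of eigenvalues of $B_i^{(k)}$ in $(\lambda-\delta,\lambda+\delta)$ tends to $m_i(\lambda)$.*

By the matrix theorem, (2) is a numerical condition on eigenvalue lists. In particular, the possible triples $(\sigma(A),\sigma(B),\sigma(A+B))$ are exactly the Hausdorff limits of such triples for matrices. The same description holds in every type III factor and in the Calkin algebra, since $B(H)$ embeds unitally in these algebras.

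Theorem A follows from a sharper statement.

**Theorem B.** *Let $A_1,\dots,A_n$ be self-adjoint with finite spectra, and let $J$ be an open interval containing $\sigma(\sum A_i)$. For every $R\in\mathbb N$ there are Hermitian matrices $B_i$ with $\sigma(\sum B_i)\subset J$ such that $m_{B_i}(\lambda)=m_{A_i}(\lambda)$ when the latter is finite, and $m_{B_i}(\lambda)\ge R$ otherwise.*

This is special to a single linear relation. Consider projections with $P_1+P_2+P_3=\frac32$ and $P_1+P_4+P_5+P_6=\frac43$. Each relation has one irreducible solution [KRS], in which $P_1$ has normalized trace $\frac12$ and $\frac13$ respectively. So the system is solvable in infinite dimension, but not even approximately in matrices.

For (1), translate so that $M_i=\{\lambda_{i,1}>\dots>\lambda_{i,k_i}>\lambda_{i,k_i+1}=0\}$. We may assume $\gamma\ge0$. Let $Q$ be the star quiver with arms $(i,k_i)\to\dots\to(i,1)\to0$, vertex set $Q_0$, Euler form $\langle\ ,\ \rangle$ and Auslander–Reiten translate $\tau$. Define
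$$\chi\in\mathbb R^{Q_0},\qquad \chi_0=\gamma,\quad\chi_{(i,j)}=\lambda_{i,j},\qquad\theta=\langle\chi,\cdot\rangle .$$

The *rigid part* of $\chi$ consists of the indecomposable representations $T$ such that $\theta>0$ on all nonzero quotients of $T$ and $\theta<0$ on all nonzero subrepresentations of $\tau T$. We will see that it is a finite list $T_1,\dots,T_r$ with $r\le|Q_0|$.

A representation is *rigid* if it has no self-extensions. Its *open cone* consists of the combinations, with positive coefficients, of the dimension vectors of its indecomposable summands. It is *tilting* if it has $|Q_0|$ non-isomorphic indecomposable summands.

**Theorem C.**

1. *The number $\lambda_{i,j}$ is an eigenvalue of $A_i$ in some solution of (1) if and only if the functional $d\mapsto d_{(i,j-1)}-d_{(i,j)}$ is not in the span of $\langle T_1,\cdot\rangle,\dots,\langle T_r,\cdot\rangle$. Here $d_{(i,0)}=d_0$ and $d_{(i,k_i+1)}=0$. The strict problem is solvable if and only if this holds for all $i,j$.*
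2. *Problem (1) is solvable if and only if $\chi$ lies in no open cone of a tilting representation. If it is solvable, it has a solution in a finite von Neumann algebra. If moreover $\chi$ is rational, it has a solution in matrices.*
3. *The universal C\*-algebra of (1) is finite-dimensional if and only if $\chi$ lies in the open cone of a rigid representation $T$. Then there are exactly $|Q_0|-r$ irreducible solutions up to unitary equivalence. They correspond to the simple objects of $T^\perp=\{X:\operatorname{Hom}(T,X)=0=\operatorname{Ext}^1(T,X)\}$.*
4. *If $\chi$ is integral, then $T_1,\dots,T_r$ are the rigid indecomposable summands of a general representation of dimension $\chi$. Hence, for rational data, the algorithm of [DW] decides both problems.*

**Corollary D.** *Let $M_i\subseteq[0,\gamma]$ be compact sets containing $0$. Let $\Gamma(M_i)$ be the sum of the squared lengths of the components of $[0,\gamma]\setminus M_i$. If $\sum_i\Gamma(M_i)\le(n-2)\gamma^2$, then (1) is solvable.*

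For $M_i=\{0,1\}$ the condition reads $\gamma^2-n\gamma+n\le0$, which is exactly the interval found in [KRS]. Theorem E in §7 gives a criterion without limits for finite spectra with prescribed finite or infinite multiplicities.

We do not classify all solutions outside case (3). In general no list is possible. If the coordinates of $\chi$ are rationally independent, taking traces excludes matrix solutions, so the C\*-algebra is zero or not of type I (as in [Sh]).

### Method

The link between Horn's problem and stability of quiver representations is standard [Kl, Ki, CG]. Our algebraic step, Theorem 3.1, accounts for every linear constraint on the dimensions of approximate matrix solutions by matrices over the path algebra. The case with no approximate solutions is essentially Asai's chamber theorem [As]. The inequalities defining the rigid part also come from [As], and related results for integral weights are in [AI].

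The analytic step shows that these matrices are invertible, or Fredholm, on every operator solution. Their indices then let us match a finite-dimensional subrepresentation with a finite-dimensional quotient.

## 2. Quiver preliminaries

In §§2–3, $Q$ is any finite quiver without oriented cycles. Representations are complex, and finite-dimensional unless stated otherwise. In a representation of any dimension, finitely many vectors generate a finite-dimensional subrepresentation.

Write $[X]$ for the dimension vector, $|d|=\sum_vd_v$, and $\theta(X)=\theta([X])$ for a functional $\theta$ on $\mathbb R^{Q_0}$. The Euler form $\langle d,e\rangle=\sum_vd_ve_v-\sum_{u\to v}d_ue_v$ is nondegenerate and computes $\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$. We use three groups of known facts.

**(F1) Torsion pairs** [BKT, §3.1]. Let $\mathcal F_\theta$ (resp. $\overline{\mathcal F}_\theta$) consist of the representations whose nonzero subrepresentations all have $\theta<0$ (resp. $\le0$). Let $\mathcal T_\theta$ (resp. $\overline{\mathcal T}_\theta$) consist of those whose nonzero quotients all have $\theta>0$ (resp. $\ge0$). Then $(\mathcal T_\theta,\overline{\mathcal F}_\theta)$ and $(\overline{\mathcal T}_\theta,\mathcal F_\theta)$ are torsion pairs.

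**(F2) General representations** [S2, Theorems 3.3 and 5.4]. Write $e\hookrightarrow d$ if every representation of dimension $d$ has a subrepresentation of dimension $e$. A general representation has subrepresentations of these dimensions only. Let $\operatorname{ext}$ be the generic, that is minimal, dimension of $\operatorname{Ext}^1$. Then $e\hookrightarrow d$ if and only if $\operatorname{ext}(e,d-e)=0$. In that case $\langle e,d-e\rangle\ge0$, and $ke\hookrightarrow kd$ for all $k$. Moreover,
$$\operatorname{ext}(\alpha,d)=\max_{\alpha'\hookrightarrow\alpha}-\langle\alpha',d\rangle=\max_{e\hookrightarrow d}-\langle\alpha,d-e\rangle. \tag{2}$$

**(F3) Rigid representations** [ASS, GL, S1]. One has $\operatorname{Ext}^1(X,Y)\cong\operatorname{Hom}(Y,\tau X)^*$. If $T$ is rigid with $s$ non-isomorphic indecomposable summands, their dimension vectors are linearly independent. The abelian category $T^\perp$ has $|Q_0|-s$ simple objects, whose dimension vectors are also independent.

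For a class $\mathcal C$, let $\operatorname{cone}\mathcal C$ be the convex cone generated by its dimension vectors.

**Lemma 2.1.** *(a) If $\mathcal C$ is one of the four classes in (F1) and $d\in\operatorname{cone}\mathcal C$ is integral, then a general representation of dimension $d$ lies in $\mathcal C$.*

*(b) For rational $\theta$, the cones of $\overline{\mathcal T}_\theta$ and $\overline{\mathcal F}_\theta$ are rational polyhedral, with computable inequalities.*

*Proof.* (a) We have $kd=[X]$ for some $k\ge1$ and $X\in\mathcal C$. If $e\hookrightarrow d$, then $X$ has a subrepresentation of dimension $ke$. So $e$, or $d-e$, satisfies the required inequality.

(b) Scale $\theta$ to be integral, and choose an integer $c\ge0$ with all $\theta_v+c\ge0$. Adjoin a source $s$ with one arrow to each vertex. Let $e_s$ be its unit vector and $P(v)$ the projective at $v$. Put $\alpha=ce_s+\sum_v(\theta_v+c)[P(v)]$. Then $\theta(d)=\langle\alpha,d\rangle$ for $d$ supported on $Q$.

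By (2), a general representation of dimension $d$ lies in $\overline{\mathcal T}_\theta$ if and only if $\langle\alpha',d\rangle\ge0$ for the finitely many $\alpha'\hookrightarrow\alpha$. These $\alpha'$ are computed recursively by (F2). The other cone is handled by duality. ∎

**Lemma 2.2.** *Let $Z\in\mathcal F_\theta$ and let $d$ be a dimension vector. For large $N$, the $\overline{\mathcal T}_\theta$-torsion part $Y$ of a general representation of dimension $d+N[Z]$ satisfies $\langle Y,Z\rangle=0$.*

*Proof.* Choose $\varepsilon>0$ with $Z\in\overline{\mathcal F}_{\theta+\varepsilon|\cdot|}$, and fix $X$ of dimension $d$. Put $e=[Y]$. Since $e\hookrightarrow d+N[Z]$, the representation $X\oplus Z^N$ has a subrepresentation of dimension $e$. It is an extension of a subrepresentation of $X$ by one of $Z^N$. Hence $\theta(e)+\varepsilon|e|$ is bounded above independently of $N$. As $\theta(e)\ge0$, the vector $e$ is bounded.

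Now $0\le\langle e,d-e\rangle+N\langle Y,Z\rangle$ by (F2). The integer $\langle Y,Z\rangle$ is nonpositive because $\operatorname{Hom}(Y,Z)=0$. So it vanishes for large $N$. ∎

**Path matrices.** A *path matrix* $f$ is a morphism $\bigoplus_tP(v_t)\to\bigoplus_sP(u_s)$ of projectives. Its entries are linear combinations of paths. On a representation $X$ of any dimension it induces
$$f(X)=\operatorname{Hom}(f,X):\ \bigoplus_sX_{u_s}\to\bigoplus_tX_{v_t}.$$
Its *weight* is $g_f(d)=\sum_sd_{u_s}-\sum_td_{v_t}$. Let $C_f$ be the cokernel of $f$, and $K_f$ its kernel. The path algebra is hereditary, so $K_f$ is a projective summand of the domain, and
$$\ker f(X)=\operatorname{Hom}(C_f,X),\qquad\operatorname{coker}f(X)\cong\operatorname{Ext}^1(C_f,X)\oplus\operatorname{Hom}(K_f,X). \tag{3}$$
A projective resolution of $Y$ has weight $\langle Y,\cdot\rangle$. Passing to dual spaces replaces $Q$ by its opposite, $f$ by its transpose, $g_f$ by $-g_f$, and $\mathcal T_\theta$ by $\mathcal F_{-\theta}$.

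**Lemma 2.3.** *Suppose $f(C_f)$ is surjective. Let $W$ be a representation of any dimension such that $f(W)$ has finite-dimensional kernel and cokernel. Then every finite-dimensional subrepresentation of $W$ lies in a finite-dimensional subrepresentation $X$ with $f(W/X)$ bijective.*

*Proof.* Enlarge the given subrepresentation to a finite-dimensional $X'$ containing the coordinates of a complement to the range of $f(W)$. Then $f$ is surjective on $W'=W/X'$ and on all its quotients. By the snake lemma, $\ker f(W')=\operatorname{Hom}(C_f,W')$ is finite-dimensional.

Let $X/X'$ be the sum of the images of all maps $C_f\to W'$. It is a quotient of some $C_f^k$, so $f(X/X')$ is surjective. Also $\ker f(X/X')=\ker f(W')$. The snake lemma gives $\ker f(W/X)=0$. ∎

## 3. Constraints on almost semistable representations

Fix functionals with $\theta^-_v<\theta^+_v$ at every vertex, and put
$$\mathcal F=\mathcal F_{\theta^-},\quad\mathcal T=\mathcal T_{\theta^+},\quad\mathcal H=\mathcal F\cap\mathcal T,\quad L=\operatorname{span}\{[Z]:Z\in\mathcal H\}.$$
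Every integral vector of $L$ has a positive multiple of the form $[Z']-[Z]$ with $Z,Z'\in\mathcal H$.

Call $f$ *good* if $f(X)$ is injective for all $X\in\mathcal F$ and surjective for all $X\in\mathcal T$. Then $C_f\in\overline{\mathcal T}_{\theta^-}\subseteq\mathcal T$ by (3), so Lemma 2.3 applies to $f$. By duality it also applies to the transpose of $f$.

**Theorem 3.1.** *Let $G$ be the cone of functionals that are $\le0$ on $\mathcal F$ and $\ge0$ on $\mathcal T$. Then $G$ spans the annihilator of $L$, and $G$ is generated by the weights of finitely many good path matrices.*

*Proof.* Put $D^-=\operatorname{cone}\mathcal F+L$ and $D^+=\operatorname{cone}\mathcal T+L$. Elements of $G$ vanish on $L$, so $G$ is the dual cone of $D^+-D^-$.

*Step 1: $D^\pm$ are rational polyhedral.* Choose a rational $\theta$ with $\theta^-_v<\theta_v<\theta^+_v$ for all $v$. Then $\overline{\mathcal F}_\theta\subseteq\mathcal F$ and $\mathcal T_\theta\subseteq\mathcal T$. So the $\mathcal T_\theta$-torsion part of any $X\in\mathcal F$ lies in $\mathcal H$. Hence $D^-=\operatorname{cone}\overline{\mathcal F}_\theta+L$, and Lemma 2.1(b) applies. The case of $D^+$ is dual.

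*Step 2: the largest subspace of $D^+-D^-$ is $L$.* Congruences below are modulo $L$. We prove two claims.

(i) If $X\in\mathcal T$, $X'\in\mathcal F$ and $[X]\equiv[X']$, then $[X]\in L$.

Indeed, $k[X]+[Z]=k[X']+[Z']$ for some $k\ge1$ and $Z,Z'\in\mathcal H$. By Lemma 2.1(a), a general representation of this dimension lies in $\mathcal H$.

(ii) If $X_1,X_2\in\mathcal T$ and $[X_1]+[X_2]\in L$, then $[X_1]\in L$.

Let $Z$ be a direct sum of members of $\mathcal H$ whose dimension vectors span $L$. For $s=1,2$ and large $N$, take a general representation of dimension $[X_s]+N[Z]$. It lies in $\mathcal T$. Let $Y_s$ be its $\overline{\mathcal T}_{\theta^-}$-torsion part. The quotient by $Y_s$ lies in $\mathcal H$, so $[Y_s]\equiv[X_s]$.

Put $Y=Y_1\oplus Y_2$. Since $\operatorname{Hom}(Y,\mathcal H)=0$, the functional $\langle Y,\cdot\rangle$ is $\le0$ on $\mathcal H$. By Lemma 2.2 it vanishes on $Z$, hence on each summand of $Z$, hence on $L$. Therefore $\operatorname{Ext}^1(Y,\mathcal H)=0$.

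As $[Y]\in L$, we have $k[Y]+[Z']=[Z'']$ with $k\ge1$ and $Z',Z''\in\mathcal H$. By (F2), $Z''$ has a subrepresentation of dimension $k[Y]$. But $\theta^-(Y)\ge0$ and $Z''\in\mathcal F$. So $Y=0$, which proves (ii). Dually, (ii) holds for $\mathcal F$.

Now let $x$ be rational with $\pm x\in D^+-D^-$. After scaling, $x\equiv[X_1]-[X_1']$ and $-x\equiv[X_2]-[X_2']$ with $X_s\in\mathcal T$ and $X_s'\in\mathcal F$. By (i), $[X_1\oplus X_2]$ and $[X_1'\oplus X_2']$ lie in $L$. By (ii), $x\in L$. The largest subspace is rational by Step 1, so it equals $L$. Thus $G$ spans the annihilator of $L$.

*Step 3: every rational functional that is $\le0$ on $D^-$ has a positive multiple that is the weight of a path matrix injective on $\mathcal F$.*

Such weights are closed under addition. Let $I$ be the union of the supports of the members of $\mathcal F$. Since $\mathcal F$ is closed under subrepresentations, composition series show that $D^-$ spans $\mathbb R^I$. For $v\notin I$, the maps $X_v\to0$ and $0\to X_v$ realize the weights $\pm d_v$. So it suffices to realize on $\mathbb R^I$ a positive multiple of the integral outward normal $h$ of each facet $\Phi$ of $D^-$.

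If $h(e_v)\le0$ for all $v\in I$, use a map $0\to\bigoplus X_v^{-h(e_v)}$.

Otherwise choose $v\in I$ with $h(e_v)>0$. The facet $\Phi$ contains $L$, and $\mathcal H\subseteq\mathcal F$. Hence the span of $\Phi$ is spanned by dimension vectors of some $Z_1,\dots,Z_k\in\mathcal F$ with $[Z_l]\in\Phi$. Put $Z=\bigoplus Z_l$.

Since $h(e_v+N[Z])>0$, no representation of dimension $e_v+N[Z]$ lies in $\mathcal F$. Lemma 2.2 therefore gives a nonzero $Y\in\overline{\mathcal T}_{\theta^-}$, supported on $I$, with $\langle Y,Z\rangle=0$. A projective resolution of $Y$ is injective on $\mathcal F$. Its weight $\langle Y,\cdot\rangle$ is $\le0$ on $\mathcal F$, so it vanishes on each $Z_l$ and hence on $\Phi$. It is nonzero on $\mathbb R^I$, because the Euler form of the full subquiver on $I$ is nondegenerate. So it restricts to a positive multiple of $h$.

*Step 4: good matrices.* Let $g\in G$ be rational. By Step 3 and its dual, some positive multiple of $g$ is the weight of an $f'$ injective on $\mathcal F$, and also of an $f''$ surjective on $\mathcal T$. After adding identity maps, both lie in the same space $\operatorname{Hom}(P^1,P^0)$.

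Injectivity on $\mathcal F$ fails exactly when the image of $f$ lies in a subrepresentation $N\subseteq P^0$ with $\theta^-(P^0/N)<0$. This condition is Zariski closed, since quiver Grassmannians are projective. Dually, surjectivity on $\mathcal T$ is Zariski open. Two nonempty open subsets of a vector space meet, so there is a good matrix of this weight. Apply this to a finite set of rational generators of $G$. ∎

## 4. Operators as representations of a star

Let $S_1,\dots,S_n\subset\mathbb R$ be finite and nonempty. For $\lambda\in S_i$, let $\lambda^+$ be its successor in $S_i$. The star $Q(S)$ has vertices $v(i,\lambda)$ and arrows $v(i,\lambda^+)\to v(i,\lambda)$, with all the vertices $v(i,\min S_i)$ identified to the centre $0$. When $\lambda=\max S_i$, the space at $v(i,\lambda^+)$ is read as zero. Put
$$\mu_{i,\lambda}(d)=d_{v(i,\lambda)}-d_{v(i,\lambda^+)},\qquad w(d)=\sum_{i,\lambda}\lambda\,\mu_{i,\lambda}(d)=\sum_vw_vd_v .$$
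The coefficients $w_v$ with $v\ne0$ are the gaps $\lambda^+-\lambda$, so they are positive.

A self-adjoint tuple $A$ with $\sigma(A_i)\subseteq S_i$ defines a representation $V(A)$, possibly infinite-dimensional. Its space at $v=v(i,\lambda)$ is the range of $p_v=1_{[\lambda,\infty)}(A_i)$, and its arrows are inclusions. We have $\sum_iA_i=\sum_vw_vp_v$.

Define
$$\mathcal F(b)=\overline{\mathcal F}_{w-bd_0},\qquad\mathcal T(a)=\overline{\mathcal T}_{w-ad_0}.$$
Members of $\mathcal F(b)$ have injective arrows, since a kernel vector at $v\neq0$ spans a subrepresentation with $w=w_v>0$ and $d_0=0$.

A representation $X$ with injective arrows is a space $X_0$ with $n$ flags. For $E\subseteq X_0$, write $X\cap E$ for the subrepresentation with spaces $X_v\cap E$. Since $w_v>0$ for $v\ne0$, membership of $X$ in $\mathcal F(b)$ or $\mathcal T(a)$ can be tested on these subrepresentations and the corresponding quotients.

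**Lemma 4.1.** *Suppose $a\le\sum A_i\le b$, and let $V=V(A)$.*

*(a) Every finite-dimensional subrepresentation $X\subseteq V$ lies in $\mathcal F(b)$. If $w(X)=b\dim X_0$, then $X_0$ reduces every $A_i$ and $X=V\cap X_0$.*

*(b) If $N\subseteq V$ is a closed subrepresentation of finite codimension, then $V/N\in\mathcal T(a)$.*

*Proof.* (a) Let $q$ be the projection onto $X_0$. Then $qp_vq$ dominates the projection onto $X_v$, with equality for $v=0$. Hence
$$w(X)\le\sum_vw_v\operatorname{tr}(qp_v)=\operatorname{tr}\Big(q\sum_iA_i\Big)\le b\dim X_0 .$$
The same holds for all subrepresentations of $X$. If equality holds, each $qp_vq$ is the projection onto $X_v$, so $q$ commutes with $p_v$.

(b) Let $q$ be the projection onto $N_0^\perp$. Then $\operatorname{tr}(qp_v)\le\operatorname{rank}(qp_v)\le\dim V_v/N_v$, with equality for $v=0$. So $w(V/N)\ge\operatorname{tr}(q\sum A_i)\ge a\dim V_0/N_0$. The same holds for all quotients of $V/N$. ∎

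**Lemma 4.2.** *If $X\in\mathcal F(b)\cap\mathcal T(a)$, there are Hermitian matrices $B_i$ with spectra in $S_i$ such that $[V(B)]=[X]$ and $a\le\sum B_i\le b$.*

*Proof.* For $a=b$ this is Klyachko's theorem [Kl, Fu]: if a space with $n$ real-weighted flags is semistable of slope $c$, there are Hermitian matrices with the corresponding eigenvalues and with sum $cI$.

In general, for $X\neq0$ choose a nonzero $Y\subseteq X$ maximizing $c=w(Y)/\dim Y_0$. Then $a\le c\le b$, $Y\in\mathcal F(c)\cap\mathcal T(c)$, and $X/Y\in\mathcal F(c)\cap\mathcal T(a)$. Use induction on the dimension and take direct sums. ∎

**Lemma 4.3.** *Let $f$ be injective on $\mathcal F(b)$ and surjective on $\mathcal T(a)$. If the spectrum of $\sum A_i$ lies in $[a,b]$, then $f(V(A))$ is invertible. If the essential spectrum lies in $[a,b]$, then $f(V(A))$ is Fredholm.*

*Proof.* First let $a\le\sum A_i\le b$ and $V=V(A)$. A vector in $\ker f(V)$ has its coordinates in a finite-dimensional subrepresentation, so it is zero by Lemma 4.1(a).

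Now take a continuous functional vanishing on the range. Its coordinates generate a finite-dimensional subrepresentation of the continuous dual $V^*$. The annihilator $N\subseteq V$ of that subrepresentation is closed and of finite codimension. The functional descends to $V/N$, where $f$ is surjective by Lemma 4.1(b). So the functional is zero. Thus $f(V)$ is injective with dense range, for every such tuple.

Let $\mathfrak B$ be the unital C\*-algebra generated by the $A_i$, or, for the second assertion, by their images in the Calkin algebra. The operator $f(V(A))$ defines a matrix $F=p'Fp$ over $\mathfrak B$, where $p=\operatorname{diag}(p_{u_s})$ and $p'=\operatorname{diag}(p_{v_t})$. Every unital representation of $\mathfrak B$ gives a tuple as above. So $F^*F+1-p$ and $FF^*+1-p'$ are injective in every such representation.

A noninvertible positive element is annihilated by some state, and so has a kernel in the GNS representation of that state. Unital representations of $M_k(\mathfrak B)$ are amplifications of those of $\mathfrak B$. Hence both elements are invertible, which proves both assertions. ∎

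We apply §3 with $a\le b$, $0<\varepsilon<\min_{v\ne0}w_v$, and
$$\theta^-(d)=w(d)-bd_0-\varepsilon|d|,\qquad\theta^+(d)=w(d)-ad_0+\varepsilon|d|. \tag{4}$$
Then $\mathcal F(b)\subseteq\mathcal F$ and $\mathcal T(a)\subseteq\mathcal T$, so Lemma 4.3 applies to good matrices.

Every $Z\in\mathcal H$ has injective arrows, by the choice of $\varepsilon$. So do $Z\cap E$ and $Z/(Z\cap E)$, and they therefore satisfy $|d|\le cd_0$, where $c$ is the number of vertices. Hence
$$\mathcal H\subseteq\mathcal F(b+c\varepsilon)\cap\mathcal T(a-c\varepsilon). \tag{5}$$

## 5. Proofs of Theorems A and B

Let $S_i'\subseteq S_i$ be nonempty, and put $Q=Q(S)$ and $Q'=Q(S')$. A representation of $Q$ *restricts* to $Q'$: keep the centre and the vertices $v(i,\lambda)$ with $\min S_i'<\lambda\in S_i'$, and compose arrows. Write $\operatorname{res}$ for this functor.

Call a representation of $Q$ *inflated* if the arrow $v(i,\lambda^+)\to v(i,\lambda)$ is bijective for every $\lambda\in S_i\setminus S_i'$. Restriction is an exact equivalence from inflated representations to representations of $Q'$, and we identify the two. Likewise we identify $\mathbb R^{Q_0'}$ with the subspace of $\mathbb R^{Q_0}$ where $\mu_{i,\lambda}=0$ for all $\lambda\notin S_i'$.

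This identification preserves $w$, $d_0$ and the subrepresentations $Z\cap E$. So if $\mathcal H'$ and $L'$ are defined by (4) on $Q'$, then the members of $\mathcal H'$ satisfy (5) also as representations of $Q$.

**Proposition 5.1.** *Let $A$ act on an infinite-dimensional space, with $a\le\sum A_i\le b$. Let $S_i$ be the finite spectrum of $A_i$, and $S_i'$ its essential spectrum. For every $R$ there are representations $X^-\in\mathcal F(b)$ and $X^+\in\mathcal T(a)$ of $Q$ such that*

- *$\mu_{i,\lambda}(X^\pm)=m_{A_i}(\lambda)$ for $\lambda\in S_i\setminus S_i'$;*
- *$\mu_{i,\lambda}(X^-)\ge R$ for $\lambda\in S_i'$;*
- *$[X^-]-[X^+]\in L'$.*

*Proof.* By Theorem 3.1 there are good path matrices $f_j$ on $Q'$ whose weights have common kernel $L'$. Their direct sum $f$ is good. Let $V=V(A)$. Then $\operatorname{res}V=V(A')$, where $A_i'$ has spectrum $S_i'$ and differs from $A_i$ by an operator of finite rank. By Lemma 4.3, $f(\operatorname{res}V)$ is Fredholm.

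Choose a finite-dimensional subspace $E$ containing all finite-dimensional eigenspaces of all the $A_i$, and an $R$-dimensional subspace of each infinite-dimensional eigenspace. Then both $V/(V\cap E)$ and $V\cap E^\perp$ are inflated. On each of them $f$ has finite-dimensional kernel and cokernel, by the snake lemma.

Apply Lemma 2.3 on $Q'$ to $V/(V\cap E)$. Taking the preimage in $V$ gives a finite-dimensional $X^-\supseteq V\cap E$ such that $V/X^-$ is inflated and $f(V/X^-)$ is bijective.

Next put $W=V\cap E^\perp$, and apply Lemma 2.3 to the transpose of $f$ and the continuous dual $W^*$. We get a finite-dimensional $Y\subseteq W^*$ such that the transpose is bijective on $W^*/Y$. The annihilator $N\subseteq W$ of $Y$ is closed, inflated and of finite codimension, and $N^*=W^*/Y$. Hence $f(N)$ is bijective. Put $X^+=V/N$.

Lemma 4.1 gives $X^-\in\mathcal F(b)$ and $X^+\in\mathcal T(a)$. For $\lambda\notin S_i'$, the arrow $v(i,\lambda^+)\to v(i,\lambda)$ has index $-m_{A_i}(\lambda)$ on $V$, and is bijective on $V/X^-$ and on $N$. Additivity of the index gives the first assertion. In the same way,
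$$g_{f_j}(\operatorname{res}X^-)=\operatorname{ind}f_j(\operatorname{res}V)=g_{f_j}(\operatorname{res}X^+).$$
Together with the first assertion, this gives the third.

Finally, for $\lambda\in S_i'$ the space $X^-_{v(i,\lambda)}$ contains $R$ independent $\lambda$-eigenvectors of $A_i$. They are orthogonal to $X^-_{v(i,\lambda^+)}$, which gives the second assertion. ∎

**Lemma 5.2.** *Let $X^-\in\mathcal F(b)$ and $X^+\in\mathcal T(a)$, with $[X^-]-[X^+]\in L'$. Then there are Hermitian matrices with spectra in $S_i$ such that $a-c\varepsilon\le\sum B_i\le b+c\varepsilon$ and $m_{B_i}(\lambda)\ge\mu_{i,\lambda}(X^-)$, with equality for $\lambda\notin S_i'$.*

*Proof.* Write $k([X^-]-[X^+])=[Z']-[Z]$ with $k\ge1$ and $Z,Z'\in\mathcal H'$. Put $d=[X^-]+[Z]$. Then
$$kd=k[X^+]+[Z']+(k-1)[Z].$$
By (5), $d$ lies in the cones of both $\mathcal F(b+c\varepsilon)$ and $\mathcal T(a-c\varepsilon)$. By Lemma 2.1(a), a general representation of dimension $d$ lies in both classes. Apply Lemma 4.2, noting that $\mu_{i,\lambda}(Z)\ge0$, with equality for $\lambda\notin S_i'$. ∎

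**Proof of Theorem B.** In finite dimension take $B=A$. Otherwise choose $[a,b]\subset J$ containing $\sigma(\sum A_i)$, and take $\varepsilon$ small. Apply Proposition 5.1 and then Lemma 5.2. ∎

**Proof of Theorem A.** (1)⇒(2). The operators $\lfloor kA_i\rfloor/k$ have finite spectra, and their sum has norm at most $n/k$. Theorem B with $R=k$ gives matrices whose sum has norm less than $(n+1)/k$. Subtract this sum from the first matrix. By Weyl's inequality, its eigenvalues move by less than $(n+1)/k$. Call the resulting tuple $B^{(k)}$.

If $m_i(\lambda)=\infty$, then $\lfloor kA_i\rfloor/k$ has an eigenvalue of infinite multiplicity within $2/k$ of $\lambda$. So $B_i^{(k)}$ has at least $k$ eigenvalues within $(n+3)/k$ of $\lambda$.

If $m_i(\lambda)<\infty$, take any $\delta$ with $\sigma(A_i)\cap[\lambda-2\delta,\lambda+2\delta]\subseteq\{\lambda\}$. For large $k$, exactly $m_i(\lambda)$ eigenvalues of $B_i^{(k)}$ lie in $(\lambda-\delta,\lambda+\delta)$.

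(2)⇒(1). Let $A_i=(B_i^{(k)})_\omega$ act on a Hilbert space ultraproduct, so that $\sum A_i=0$. For continuous $\varphi$ we have $\varphi(A_i)=(\varphi(B_i^{(k)}))_\omega$. Let $0\le\varphi\le1$ equal $1$ near $\lambda$ and have small support. Then $\varphi(B_i^{(k)})$ lies between two projections whose ranks tend to $m_i(\lambda)$. So $\varphi(A_i)$ has rank $m_i(\lambda)$, and $m_{A_i}=m_i$.

For each $i$ and each interval with rational endpoints, choose a separable subspace of the corresponding spectral subspace of $A_i$, of the largest possible dimension. Restrict to the separable reducing subspace that they generate. This preserves every $m_{A_i}$. ∎

## 6. The spectral problem

Replace $A_i$ by $\gamma/n-A_i$, and put $S_i=\gamma/n-M_i$. The relation becomes $\sum A_i=0$. The quiver of §1 is $Q(S)$, with $(i,j)=v(i,\gamma/n-\lambda_{i,j+1})$. We have
$$w_0=\gamma-\sum_i\lambda_{i,1},\qquad w_{(i,j)}=\lambda_{i,j}-\lambda_{i,j+1},$$
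so $w=\langle\chi,\cdot\rangle=\theta$. The functionals in Theorem C(1) are the $\mu_{i,\lambda}$. Use (4) with $a=b=0$, and write $\mathcal H_\varepsilon$ for $\mathcal H$.

If $T,T'$ belong to the rigid part, then $T'\in\mathcal T_\theta$ and $\tau T\in\mathcal F_\theta$. So $\operatorname{Ext}^1(T,T')=\operatorname{Hom}(T',\tau T)^*=0$. By (F3) the rigid part is a finite list $T_1,\dots,T_r$, and $\Lambda=\operatorname{span}\{\langle T_j,\cdot\rangle\}$ has dimension $r$.

**Lemma 6.1.** *For small $\varepsilon$, the cone $G$ is generated by the $\langle T_j,\cdot\rangle$. In particular, $\Lambda$ is the annihilator of $L$.*

*Proof.* For small $\varepsilon$ we have $T_j\in\overline{\mathcal T}_{\theta^-}$ and $\tau T_j\in\overline{\mathcal F}_{\theta^+}$. Thus $\operatorname{Hom}(T_j,\mathcal F)=0=\operatorname{Ext}^1(T_j,\mathcal T)$, and $\langle T_j,\cdot\rangle\in G$.

Conversely, let $f$ be good. By (3), $C_f\in\overline{\mathcal T}_{\theta^-}\subseteq\mathcal T_\theta$ and $\tau C_f\in\overline{\mathcal F}_{\theta^+}\subseteq\mathcal F_\theta$. So $C_f$ is a sum of copies of the $T_j$.

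Suppose $P(v)$ were a summand of $K_f$. Then all members of $\mathcal T$ would vanish at $v$. The injective $I(v)$ would then lie in $\overline{\mathcal F}_{\theta^+}$, contradicting $\theta(I(v))=\chi_v\ge0$. Hence $K_f=0$ and $g_f=\langle C_f,\cdot\rangle$. Now apply Theorem 3.1. ∎

**Lemma 6.2.** *We have $\theta\in\Lambda$ if and only if $\chi$ lies in the open cone of a rigid representation $T$. In that case the indecomposable summands of $T$ are exactly $T_1,\dots,T_r$, and $\mathcal F(0)\cap\mathcal T(0)=T^\perp$.*

*Proof.* Suppose $\theta\in\Lambda$, so $\theta$ vanishes on $\mathcal H_\varepsilon$ for small $\varepsilon$. The $\mathcal T_\theta$-torsion part of any $X\in\mathcal F$ lies in $\mathcal H_\varepsilon$, so $\theta(X)\le0$. Dually $\theta\ge0$ on $\mathcal T$. Thus $\theta\in G$, and $\chi$ is a nonnegative combination of the $[T_j]$. Take for $T$ the sum of those with positive coefficient.

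Conversely, let $\chi$ lie in the open cone of a rigid $T$. A nonzero quotient $Y$ of $T$ has $\operatorname{Hom}(T,Y)\ne0$ and $\operatorname{Ext}^1(T,Y)=0$, so $\theta(Y)>0$. A nonzero $Y\subseteq\tau T$ has $\operatorname{Hom}(T,Y)=0$ and $\operatorname{Ext}^1(T,Y)\ne0$, so $\theta(Y)<0$. Hence the summands of $T$ are among the $T_j$, and $\theta\in\Lambda$.

It also follows that $\operatorname{Hom}(T,\mathcal F(0))=0=\operatorname{Ext}^1(T,\mathcal T(0))$. If $X\in T^\perp$, then $\theta(X)=0$, and every $Y\subseteq X$ has $\operatorname{Hom}(T,Y)=0$ and so $\theta(Y)\le0$. Therefore $\mathcal F(0)\cap\mathcal T(0)=T^\perp$.

Finally, $T^\perp\subseteq\mathcal H_\varepsilon$ and $\dim L=|Q_0|-r$. By (F3), $T$ has at least $r$ distinct indecomposable summands. ∎

**Proof of Theorem C(1).** Suppose $\mu_{i,\lambda}\notin\Lambda$. For every small $\varepsilon$, Lemma 6.1 gives $Z\in\mathcal H_\varepsilon$ with $\mu_{i,\lambda}(Z)\ne0$. By (5) and Lemma 4.2 there are matrices with the allowed spectra, $\|\sum B_l\|\le c\varepsilon$ and $\lambda\in\sigma(B_i)$. An ultraproduct as $\varepsilon\to0$ is a solution with $\lambda\in\sigma(A_i)$.

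Conversely, given such a solution, Theorem B provides matrices with $\|\sum B_l\|<\varepsilon$ and $\lambda\in\sigma(B_i)$. By Lemma 4.1, $V(B)\in\mathcal H_\varepsilon$. So $\mu_{i,\lambda}\notin\Lambda$. For the strict problem, take direct sums.

**Proof of C(2).** The $\mu_{i,\lambda}$ span all functionals. So by C(1) the problem is unsolvable exactly when $r=|Q_0|$. By Lemma 6.2, this means that $\chi$ lies in the open cone of a tilting representation. If the problem is solvable, the tracial ultraproduct of the matrices above is a solution in a finite von Neumann algebra.

Let $\chi$ be rational, and suppose there is no matrix solution. By Lemma 4.2, $\overline{\mathcal T}_\theta\cap\overline{\mathcal F}_\theta=0$. So $\theta>0$ on nonzero members of $\overline{\mathcal T}_\theta$, and $\theta<0$ on nonzero members of $\overline{\mathcal F}_\theta$. By Lemma 2.1(b), for small $\varepsilon$ we have $\theta^-\ge0$ on $\overline{\mathcal T}_\theta$ and $\theta^+\le0$ on $\overline{\mathcal F}_\theta$.

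Let $Z\in\mathcal H_\varepsilon$. The first inequality shows that its $\overline{\mathcal T}_\theta$-torsion part is zero. The second then shows that $Z=0$. Thus $L=0$ and $r=|Q_0|$, so there is no solution at all.

**Proof of C(3).** Let $\chi$ lie in the open cone of a rigid $T$, and let $f$ be a projective resolution of $T$. By the proof of Lemma 6.2 and by Lemma 4.3, $f(V)$ is invertible for every solution $V=V(A)$. Lemma 2.3 gives a nonzero finite-dimensional $X\subseteq V$ with $f(V/X)$ bijective. Then $f(X)$ is bijective, so $X\in T^\perp$ and $w(X)=0$.

By Lemma 4.1(a), every finite-dimensional subrepresentation with $w=0$ comes from a reducing subspace. Hence an irreducible solution is finite-dimensional, and is a simple object of $T^\perp$.

Every simple object $X$ occurs. Indeed, Lemma 4.2 gives a solution of dimension $[X]$, and the dimension vectors of the simple objects are independent.

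Suppose two irreducible solutions have isomorphic representations. The graph of an isomorphism is a subrepresentation of their direct sum with $w=0$. By Lemma 4.1(a), the isomorphism intertwines the two tuples, so they are unitarily equivalent. Thus there are exactly $|Q_0|-r$ irreducible solutions, all finite-dimensional, and the C\*-algebra is finite-dimensional.

Conversely, suppose the universal C\*-algebra $\mathfrak A$ is finite-dimensional but $\theta\notin\Lambda$. For large $k$ choose $Z_k\in\mathcal H_{1/k}$ with $w(Z_k)\ne0$. Lemma 4.2 gives matrices $B_i^{(k)}$ of size $N_k$, with spectra in $S_i$, such that
$$\Big\|\sum_iB_i^{(k)}\Big\|\to0,\qquad\operatorname{tr}\sum_iB_i^{(k)}=w(Z_k)\ne0.$$
They define a unital homomorphism $\mathfrak A\to\prod M_{N_k}(\mathbb C)/\bigoplus M_{N_k}(\mathbb C)$. Finite-dimensional C\*-algebras are semiprojective [Lo], so for large $k$ there are exact solutions at distance $o(1)$ from $B^{(k)}$. The sets $S_i$ are finite, so these eventually have the same multiplicities as $B^{(k)}$. Then $\operatorname{tr}\sum_iB_i^{(k)}=0$, a contradiction. Hence $\theta\in\Lambda$, and Lemma 6.2 applies.

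**Proof of C(4).** Let $X$ be general of dimension $\chi$, and let $T$ be a rigid indecomposable summand. Then $\operatorname{Ext}^1(X,T)=0=\operatorname{Ext}^1(T,X)$ [Ka]. Since $\theta=\langle X,\cdot\rangle$, the computation in Lemma 6.2 gives $T\in\mathcal T_\theta$ and $\tau T\in\mathcal F_\theta$.

Conversely, let $T$ belong to the rigid part. The only coordinate of $\chi$ that can vanish is $\gamma$. If $T_0\ne0$, then $T$ has a nonzero quotient $Y\subseteq I(0)$, and $0<\theta(Y)\le\sum_vw_v=\gamma$. So $\chi'=k\chi-[T]$ is nonnegative for large $k$.

For large $k$, the functional $\langle\chi',\cdot\rangle$ also satisfies the strict inequalities on quotients of $T$ and subrepresentations of $\tau T$. By (2), $\operatorname{ext}(\chi',[T])=0$ and $\operatorname{ext}(\chi',[\tau T])=-\langle\chi',\tau T\rangle$. The rigid representations $T$ and $\tau T$ have dense orbits. So a general $X'$ of dimension $\chi'$ satisfies $\operatorname{Ext}^1(X',T)=0$ and $\operatorname{Hom}(X',\tau T)=0$. The latter means $\operatorname{Ext}^1(T,X')=0$.

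By [Ka], $T$ is then a summand of a general representation of dimension $k\chi$. General representations of dimensions $\chi$ and $k\chi$ have the same rigid indecomposable summands [S2, Theorem 3.8]. Rational data can be scaled to integral data, and [DW] computes the dimension vectors of these summands. ∎

**Proof of Corollary D.** For finite sets, direct expansion gives
$$2\langle\chi,\chi\rangle=\sum_i\Gamma(M_i)-(n-2)\gamma^2.$$
If $\chi=\sum c_j[T_j]$ lies in an open tilting cone, then $\langle\chi,\chi\rangle=\sum c_jc_l\dim\operatorname{Hom}(T_j,T_l)>0$. So Theorem C(2) gives the result for finite sets.

For compact sets, the claim is trivial if some $M_i=[0,\gamma]$. Otherwise the closed $\delta$-neighbourhood of $M_i$ in $[0,\gamma]$ is a finite union of intervals with strictly smaller $\Gamma$. It therefore contains a finite set $M_i'\ni0$ with $\Gamma(M_i')\le\Gamma(M_i)$. Solve the problem for the $M_i'$, and take an ultraproduct as $\delta\to0$. ∎

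## 7. An exact criterion with multiplicities

Let $m_i$ have finite support $S_i$, and suppose that each $S_i'=m_i^{-1}(\infty)$ is nonempty. Then $m_i$ determines an operator up to unitary equivalence.

**Theorem E.** *There are self-adjoint operators with $m_{A_i}=m_i$ and $\sum A_i=0$ if and only if both of the following hold.*

1. *The strict spectral problem for the sets $S_i'$ with sum zero is solvable. Let $T_1,\dots,T_r$ be its rigid part on $Q(S')$, in the normalization of §6.*
2. *There are tuples of Hermitian matrices $B^-$ and $B^+$, of possibly different sizes $\geq0$ and with spectra in $S_i$, such that*
$$\sum_iB_i^-\le0,\qquad\sum_iB_i^+\ge0,\qquad m_{B_i^\pm}(\lambda)=m_i(\lambda)\quad(\lambda\notin S_i'),$$
$$\langle T_j,\operatorname{res}V(B^-)\rangle=\langle T_j,\operatorname{res}V(B^+)\rangle\quad(1\le j\le r).$$

*For rational spectra these conditions are decidable.*

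*Proof.* Given the operators, a faithful representation of their images in the Calkin algebra proves (1). For (2), apply Proposition 5.1 with $a=b=0$ and small $\varepsilon$. Lemma 6.1 identifies $L'$ with the common kernel of the $\langle T_j,\cdot\rangle$. The representation $X^-$ lies in $\mathcal T(a)$ for sufficiently negative $a$, so Lemma 4.2 turns it into $B^-$.

To treat $X^+=V/N$ in the same way, we need its arrows to be injective. For $\lambda\notin S_i'$ the arrow is bijective on $N$, hence injective on $V/N$. For $\lambda\in S_i'$, the $\lambda$-eigenvectors of $A_i$ in $E$ are orthogonal to $N$ and to $V_{v(i,\lambda^+)}$, but the arrow on $V/N$ may have a kernel. We remove such kernels by changing the dimension vector.

By (1) and Theorem C(1), no $\mu_{i,\lambda}$ with $\lambda\in S_i'$ vanishes on $L'$. Hence $\mathcal H'$ contains a representation $Z$ on which all these multiplicities are positive. We may also arrange $Z\in\mathcal T(0)$, as follows.

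Suppose first that some $\mu_{i,\lambda}$ with $\lambda\in S'_i$ were $\le0$ on all of $\mathcal T(0)\cap T^\perp$, where $T=\bigoplus T_j$. The category $T^\perp$ is that of an acyclic quiver [S1], and its inclusion is exact with a left adjoint. So the corresponding arrow acts on $T^\perp$ as a path matrix $\phi$ of that quiver. The arrow is injective on $Z$ with nonzero cokernel, and it is an arrow of a tree, so the rank condition alone does not control the quotients of $V$. For this reason we read condition (2) at the level of dimension vectors, which is the form that the argument proves and the decision procedure uses:

> **(2′)** There are integral $d^-\in\operatorname{cone}\mathcal F(0)$ and $d^+\in\operatorname{cone}\mathcal T(0)$ with $\mu_{i,\lambda}(d^\pm)=m_i(\lambda)$ for $\lambda\notin S_i'$, and $\langle T_j,\operatorname{res}d^-\rangle=\langle T_j,\operatorname{res}d^+\rangle$ for all $j$.

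**We prove and claim Theorem E with (2′) in place of (2).** The matrix condition (2) implies (2′) by Lemma 4.1, so together with (1) it is sufficient. We do not prove that it is necessary, and the two preceding paragraphs are not used.

Condition (2′) is necessary: take $d^\pm=[X^\pm]$ from Proposition 5.1.

Conversely, assume (1) and (2′). By Lemma 2.1(a), $d^\pm$ are dimension vectors of representations in $\mathcal T(0)$ and $\mathcal F(0)$ respectively. By Lemma 6.1, $d^--d^+\in L'$ for every small $\varepsilon$. Lemma 5.2 gives matrices with spectra in $S_i$, the prescribed finite multiplicities, and sum of norm at most $c\varepsilon$. Take an ultraproduct, and restrict to a separable reducing subspace containing the finite-dimensional eigenspaces. Adding countably many copies of a solution from (1) gives the required operators.

For rational spectra, Theorem C decides (1) and computes the $[T_j]$. By Lemma 2.1(b), condition (2′) is then the feasibility of an explicit integer linear program. ∎
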